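# A proof of Feigenbaum universality for the three-site antiferromagnetic Ising model on the Husimi tree

Claude

*Autonomous unpublished manuscript*

*Introduction.* — Universality asserts that scaling constants do not depend on the model. For period doubling, renormalization theory [1–6] gives the Feigenbaum constants $\delta=4.669201\dots$ and $\alpha=2.502907\dots$. It yields $\delta$, however, only for families that cross the stable manifold of the doubling operator transversally, and this must be checked for each model.

Monroe [7] found period doubling and chaos in the Ising model with three-site antiferromagnetic interaction (TSAI) on the Husimi tree. In [8] its superstable fields were computed up to period 256, for one coordination number and one temperature, and the resulting ratios were close to $\delta$ and $\alpha$. Later work treated the period-three window and the superstable cycles of low period [9,10]. To our knowledge, all evidence for $\delta$ and $\alpha$ in this model is numerical.

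Transversality is known for several classes of holomorphic families [11] and for $|x|^\ell+c$ [12]. These results do not cover the TSAI map. It has a second singular value, it is not concave, and its bifurcations are not monotone in the field.

The aim of this paper is to prove both scaling laws for every coordination number $\gamma\ge3$ and for all but finitely many temperatures at which chaos occurs. We also show that the law for $\delta$ does fail at an exceptional temperature, and we determine the low-temperature cascades.

The method starts from the cone of non-negative decreasing vector fields that Eckmann and Epstein [13] used at the Feigenbaum fixed point. We enlarge it to allow a change of sign and carry it along the whole renormalization orbit. A different reduction of transversality to convexity of iterates appears in [12].

*Husimi tree and recursion relation.* — Each site belongs to $\gamma\ge3$ triangles, and
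$$\mathcal H=J\sum_\triangle\sigma_i\sigma_j\sigma_k-H\sum_i\sigma_i,\qquad J>0 .$$
Put $d=\gamma-1$, $K=2J/T$, $c=2H/T$ and $z=e^{-K}$. The ratio $r_n$ of the two partial partition functions of a branch satisfies [7,8]
$$r_n=\frac{zw^2+2w+z}{w^2+2zw+1},\qquad w=e^cr_{n-1}^d .$$
In the variable $x=c+d\ln r$ this is the even unimodal map
$$f(x)=c-d\psi(x),\qquad \psi(x)=\ln\frac{\cosh x+z}{z\cosh x+1},\tag{1}$$
and the central magnetization is $m=\tanh[(\gamma x-c)/2d]$. We call $f$ *chaotic* if its topological entropy is positive. For $c\le0$ it maps the line into $(-\infty,0]$, where it is monotone, so we assume $c>0$. Let $p$ be its positive fixed point.

For $x>0$ write $C=\cosh x$, $S=\sinh x$, $D=|f'|=d\psi'$ and $N=D'/D$. Direct calculation gives
$$\ell(x):=-\ln(2e^{-x}+z)\le\psi(x)\le\min(\ln C,K),\tag{2}$$
$$\psi'=\frac{(1-z^2)S}{(C+z)(zC+1)}<1,\qquad \partial_K\psi=\frac{S\,\psi'}{2\sinh K},\tag{3}$$
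$$N=\frac{2\cosh K+3C-C^3}{S(C^2+2C\cosh K+1)},\qquad -1<N\le\frac1{SC}.\tag{4}$$
The upper bound in (4) reduces to $(C^2-1)^2\ge0$, and the lower one follows from $S>C-1$. Thus $D$ increases up to a point $x_I$ and decreases after it, where
$$C_I:=\cosh x_I=2\cosh(K/3).$$

Let $\mathcal S$ denote the Schwarzian derivative. The inequality $\mathcal SF\le0$ is preserved by composition, and it means that $|F'|^{-1/2}$ is convex on each branch. Since $e^\psi$ is a Möbius function of $\cosh x$,
$$\mathcal Sf=\tfrac12(\psi'^2-1)-\tfrac32S^{-2}<0 .$$
In the coordinate $y=e^{-x}$ the map becomes
$$\Phi(y)=e^{-c}\Big(\frac{y^2+2zy+1}{zy^2+2y+z}\Big)^d .\tag{5}$$
This is a composition of Möbius maps, a square and a $d$-th power, so $\mathcal S\Phi<0$ as well.

*TSAI system and Feigenbaum constants.* — Let $A_1=RC$, $A_2=RLRC,\dots$ be the kneading sequences of the superstable $2^n$-cycles of the doubling cascade, and let $A_\infty$ be their limit. For $1\le n\le\infty$, let $\Gamma_n$ be the set of points $(c,K)$ where $f$ has kneading sequence $A_n$. On $\Gamma_n$ put $X_n=f^{2^{n-1}}(0)$. For the superstable fields $H_n$ at a fixed temperature, the two laws tested in [8] are
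$$|H_\infty-H_n|\sim\mathrm{const}\cdot\delta^{-n},\qquad X_n\sim\mathrm{const}\cdot(-\alpha)^{-n},\tag{6}$$
with non-zero constants. The second law passes at once to the corresponding differences of $r$ and of $m$.

**Theorem.** *Let $\gamma\ge3$.*

**(i)** *Each $\Gamma_n$, $1\le n\le\infty$, is the graph of a real analytic function $K_n(c)$ on an interval $(e_n,\infty)$, and $K_n\to\infty$ at both ends. We have $K_1<K_2<\dots<K_\infty$ where these are defined. The map is chaotic exactly above $\Gamma_\infty$.*

**(ii)** *For every $c_*>e_\infty$ there is $Q>0$ such that, whenever $c_n\to c_*$,*
$$\delta^n\big(K_\infty(c_n)-K_n(c_n)\big)\to Q .$$
*At the points $(c_n,K_n(c_n))$, the quantity $(-\alpha)^nX_n$ has a finite non-zero limit.*

**(iii)** *Put $T_F=2J/\min K_\infty$. There is no chaos for $T\ge T_F$. For all but finitely many $T<T_F$, the chaotic fields form a non-empty finite union of open intervals, and each endpoint is the limit of a cascade obeying (6). At a point where an isotherm has contact of order $\nu\ge2$ with $\Gamma_\infty$, any cascade converging to it obeys (6) with $\delta^{1/\nu}$ in place of $\delta$. Such cascades exist at $T=T_F$, with $\nu$ even.*

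**(iv)** *There is $T_0>0$, and for $\gamma=3$ one may take $T_0=0.3J$, such that for $T\le T_0$ each $A_n$ occurs at exactly two fields:*
$$H_1^-<H_2^-<\dots<H_\infty^-<H_\infty^+<\dots<H_2^+<H_1^+ .$$
*Both cascades obey (6). As $T\to0$,*
$$\frac{H_\infty^-}{T}\to\frac{e_\infty}2,\qquad \frac{H^+_\infty}{J}\to\Big(1-\prod_{i\ge0}\big(1-d^{-2^i}\big)\Big)^{-1}.\tag{7}$$

The computation in [8] concerns $H_n^-$ for $\gamma=3$ and $T=0.3J$, so it falls under (iv). For $\gamma=3$ the last limit in (7) is $1.5388\dots$

*Kneading and renormalization.* — Put
$$f_k=(-1)^kf^{2^k},\qquad b_k=f_k(0),\qquad\text{so that}\quad f_{k+1}=-f_k\circ f_k .$$
We use the following standard facts [14,15].

**(K1)** $A_1<A_2<\dots$ increase to $A_\infty$, which is not eventually periodic. The entropy is positive exactly when the kneading sequence exceeds $A_\infty$. In a $C^1$ family, the sets where it is smaller than $A_n$, or larger than $A_n$, are open.

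**(K2)** On $\Gamma_n$, for $0\le k<n$, we have $f_k'<0$ on $(0,b_k]$, and $f_k$ has a fixed point $p_k$ with $0\le b_{k+1}<p_k<b_k$. Here $b_{k+1}=0$ only when $k+1=n$. Near $\Gamma_n$ with $n$ finite, the kneading sequence is above or below $A_n$ according as $b_n>0$ or $b_n<0$.

The points $p_k$ are repelling. Indeed, $f_k\circ f_k$ is increasing on $[b_{k+1},f_k(b_{k+1})]$ and moves neither endpoint inwards. So its derivative is at least 1 somewhere on each side of $p_k$. Since $\mathcal Sf<0$, it follows that
$$f_k'(p_k)<-1 .\tag{8}$$

Let $R\varphi(t)=\varphi(\varphi(\lambda t))/\lambda$, with $\lambda=\varphi(1)$, act on even maps with $\varphi(0)=1$. There is a Banach manifold $\mathcal B$ of such maps, real on the real axis and holomorphic and bounded near $[-1,1]$, with the following properties.

**(R1)** $R$ is analytic near a fixed point $g(t)=1-1.5276\ldots t^2+\cdots$, and $g(1)=-1/\alpha$. The spectrum of its derivative at $g$ consists of the simple eigenvalue $\delta$ and a part inside the unit disc [1,5].

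**(R2)** For large $j$, the local unstable manifold crosses transversally the hypersurface $\Sigma_j$ of maps with kneading sequence $A_j$. The crossing points tend to $g$ [2,5].

**(R3)** If a map of the Epstein class with a quadratic critical point has kneading sequence $A_\infty$, then its renormalizations eventually lie in $\mathcal B$ and converge to $g$ [3–6].

We apply these to $\hat f$, the map $f$ written in the coordinate $\tanh(x/2)/\tanh(c/2)$. By (5), $\hat f$ is rational and its inverse branches are compositions of Möbius maps and roots, so it is of the Epstein class. With $t_k=\tanh(b_k/2)$ we have $|R^k\hat f(1)|=t_{k+1}/t_k$. On $\Gamma_\infty$, (R3) gives
$$b_k/b_{k+1}\to\alpha>2.5,\qquad b_k|f_k''(0)|\to|g''(0)|>3 .\tag{9}$$

*An invariant cone.* — Fix a point of $\Gamma_n$. A dot denotes the derivative along a curve of even analytic maps through $f$. Call this direction *positive* if

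- $\dot b_n>0$, when $n$ is finite;
- $\dot b_k/b_k\ge\mathrm{const}\cdot4^k$ for large $k$, with a positive constant, when $n=\infty$.

Convex combinations of positive directions are positive.

**Proposition.** *At every point of $\Gamma_n$, $1\le n\le\infty$:*

*(a) $\partial_K$ is positive;*

*(b) $\partial_c$ is positive if $c\le x_I$;*

*(c) $-\partial_c$ is positive if $p>x_I$ and*
$$\Lambda(x):=x\Big(D(x)+\frac{N(x)}{|N(f(x))|}\Big)<p\,(1+D(p))\qquad(0<x\le p).\tag{10}$$

The proof uses a starting level $j$ and an auxiliary even analytic function $u$, with $u''(0)>0$ and $u'>0$ on $(0,b_j]$. For $k\ge j$ define $\Phi_k$ by
$$\Phi_k(u(x))=u(f_k(x)),\qquad\text{so that}\quad\Phi_{k+1}=\Phi_k\circ\Phi_k .$$
The map $\Phi_k$ decreases where $f_k>0$ and increases where $f_k<0$. All our choices of $u$ will satisfy $\mathcal S\Phi_j\le0$.

**Lemma 1.** *(a) Let $\mathcal SF\le0$, $F(P)=P$, $F'(P)<-1$ and $F''(P)\ge0$. Then $F\circ F$ is convex on any interval $(a,P]$ where its derivative is positive.*

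*(b) If $k<n$ and $\Phi_k$ is convex on $u([0,b_k])$, then $\Phi_{k+1}$ is convex on $u([0,p_k])$, which contains $u([0,b_{k+1}])$.*

*Proof.* (a) Put $E=F\circ F$ and $\lambda=F'(P)$. Then $E''(P)=F''(P)\lambda(\lambda+1)\ge0$. Since $\mathcal SE\le0$, the function $E''/E'^{3/2}$ is non-increasing, so $E''\ge0$ to the left of $P$.

(b) On the decreasing branch of $\Phi_{k+1}$ we have $\Phi_k'\circ\Phi_k\ge0$. Hence both terms of
$$\Phi_{k+1}''=(\Phi_k''\circ\Phi_k)\,\Phi_k'^2+(\Phi_k'\circ\Phi_k)\,\Phi_k''$$
are non-negative. On the increasing branch apply (a) at $P=u(p_k)$, using (8). ∎

Define $W_k=u'\dot f_k/|f_k'|$ on $[0,b_k]$, by continuity at 0. Differentiating $f_{k+1}=-f_k\circ f_k$ gives, on $[0,b_{k+1}]$,
$$W_{k+1}(x)=W_k(x)-\rho_k(x)W_k(\bar x),\tag{11}$$
where
$$\bar x=f_k(x),\qquad \rho_k(x)=\frac1{|\Phi_k'(u(x))|}=\frac{u'(x)}{u'(\bar x)|f_k'(x)|}.$$
Note that $\bar x>x$ and that $\bar x$ decreases with $x$.

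**Lemma 2.** *Let $j\le n$, and let $\Phi_k$ be convex on $u([0,p_k])$ for $j\le k<n$. The direction is positive in each of two cases:*

*(A) $W_j$ is non-negative and non-increasing, and $W_j(0)>0$;*

*(B) $j=0$, $u=e^{-f}$, and $W_0$ is a negative multiple of $\omega=u'\sinh x$.*

*Proof.* By convexity and (8), $\rho_k$ is non-decreasing and $0<\rho_k<1$. In case (A), (11) shows at once that every $W_k$ is non-negative and non-increasing.

In case (B), $\omega$ is increasing, because $\omega'/\omega=N+D+\coth x>0$. We show by induction that
$$W_k(0)\ge0,\quad W_k\text{ is non-increasing},\quad W_k/\omega\text{ is non-increasing where }W_k<0 .\tag{12}$$
This holds for $k=0$.

We first claim that $\rho_k(x)\omega(\bar x)$ decreases with $x$. Define $G$ by $G(u(x))=\tanh(f_k(x)/2)$. Up to sign, $G$ is a Möbius map composed with $\Phi^{2^k-1}$, so $\mathcal SG\le0$. Its inverse therefore has non-negative Schwarzian, and
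$$\Delta(s)=|G'(G^{-1}(s))|^{1/2}$$
is concave. This function is defined and positive on all of $[-t_k,t_k]$. For $k=0$ the reason is that $G$ is Möbius. For $k\ge1$ it is that $f_k$ maps $[0,p_{k-1}]$ monotonically onto $[-p_{k-1},b_k]$, and $b_k<p_{k-1}$. For $0<s\le t_k$, concavity gives
$$0<\Delta(-s)\le\Delta(s)-2s\Delta'(s),$$
so $s/\Delta(s)^2$ increases with $s$. With $s=\tanh(\bar x/2)$ we have
$$\rho_k(x)\omega(\bar x)=\frac{u'(x)\sinh\bar x}{|f_k'(x)|}=\frac s{\Delta(s)^2},$$
and the claim follows.

Assume (12), and put $Z(x)=-\rho_k(x)W_k(\bar x)$. Where $W_k(\bar x)\ge0$, the function $-Z$ is a product of non-negative non-decreasing functions. Where $W_k(\bar x)<0$,
$$Z=\frac{|W_k(\bar x)|}{\omega(\bar x)}\cdot\rho_k(x)\omega(\bar x)$$
is a product of positive non-increasing functions. Hence $Z$ is non-increasing, and so is $W_{k+1}=W_k+Z$.

If $W_k(x)\ge0$, then $W_{k+1}(x)\ge(1-\rho_k(x))W_k(x)\ge0$. Thus, where $W_{k+1}<0$, we have $W_k<0$ and $Z>0$. There both $W_k/\omega$ and $Z/\omega$ are non-increasing. This proves (12) for $k+1$. Also $W_1(0)=-\rho_0(0)W_0(c)>0$.

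In both cases, (11) and monotonicity give
$$W_{k+1}(0)\ge(1-\rho_k(0))W_k(0).$$
So $\dot b_k=W_k(0)|f_k''(0)|/u''(0)$ is positive for $k\ge1$, which settles finite $n$. For $n=\infty$, (9) gives
$$\rho_k(0)=\frac{u''(0)}{u'(b_k)|f_k''(0)|}\to\frac1{|g''(0)|}.$$
Therefore
$$\liminf_{k\to\infty}\frac{\dot b_{k+1}/b_{k+1}}{\dot b_k/b_k}\ge\alpha^2\Big(1-\frac1{|g''(0)|}\Big)>4 .\qquad∎$$

*Proof of the Proposition.* (a) Take $j=0$ and $u=e^{-f}$. Then $\Phi_0=\Phi$, and (3) gives $W_0=-\omega/(2\sinh K)$. It remains to check convexity.

For $0\le x\le p$ put $v=f(x)$, which decreases with $x$. We have
$$|\Phi_0'(u(x))|=D(v)e^{v-f(v)} .$$
Its logarithmic derivative in $v$ is $N+1+D>0$. So $\Phi_0$ is convex on $u([0,p])$, and by Lemma 1(a) $\Phi_1$ is convex on its increasing branch.

On the decreasing branch of $\Phi_1$ put $w=f_1(x)\in(0,b_1]$, which also decreases with $x$. Then
$$|\Phi_1'(u(x))|=D(v)e^{v}\cdot D(w)e^{-f(w)} .$$
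The first factor increases with $v$, since $N>-1$. The second has logarithmic derivative $N(w)+D(w)$, which is clearly positive if $N(w)\ge0$. If $N(w)<0$, then $x_I<w<p$, so $D(w)>D(p)>1>-N(w)$ and it is again positive. Hence $\Phi_1$ is convex on $u([0,b_1])$. Lemma 1(b) and Lemma 2(B) finish the proof.

(b) Take $j=0$ and $u=-f$. Then $\Phi_0=-f$ is convex on $[-c,c]$ and $W_0=1$. Apply Lemma 1(b) and Lemma 2(A).

(c) Take $j=1$ and $u=-f_1$. Since $f''(p)>0$, Lemma 1(a) shows that $\Phi_1=f\circ f$ is convex on $[-p,p]$. Put $\varepsilon=1/[p(1+D(p))]$ and consider the rescaled family
$$x\mapsto e^{\varepsilon s}f_{c-s,K}(e^{-\varepsilon s}x)$$
at $s=0$. The rescaling only adds $\varepsilon b_k$ to $\dot b_k$, so it does not affect positivity. With $B=D\circ f$,
$$W_1=\dot f_1=1-B+\varepsilon(f_1-xf_1').$$
On $(0,p]$ we have $f(x)\ge p>x_I$, so $B'=|N\circ f|BD>0$. Also $-f_1'=BD$. By (10),
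$$W_1'=-B'(1-\varepsilon\Lambda)<0,\qquad W_1(p)=1-D(p)+\varepsilon p\,(D(p)^2-1)=0 .$$
Thus $W_1$ is positive and decreasing on $[0,b_1]$. Apply Lemma 1(b) and Lemma 2(A). ∎

*Low temperatures.* — We now show that cases (b) and (c) cover every cascade point at low temperature.

**Lemma 3.** *There is $K_0$ such that every point of every $\Gamma_n$ with $K\ge K_0$ and $c>x_I$ satisfies the hypotheses of Proposition (c). For $d=2$ one may take $K_0=20/3$.*

*Proof.* It suffices to establish
$$p>\max(x_I,2),\qquad D(p)\ge d-\tfrac14,\qquad e^c\ge14\,C_I^{d+1}.\tag{13}$$
Indeed, for $x_I\le x\le p$ we have $N\le0$, so $\Lambda\le dp$. For $x<x_I$ put $C_1=\cosh f(x)$. By (2) and (13),
$$C_1\ge\frac{e^c}{2C^d}\ge\frac{7C_I^3}{C^2}\ge7C_I\ge14 .$$
Since $2\cosh K<C_I^3$, (4) gives
$$|N(f(x))|\ge\frac{1-3C_1^{-2}-C_I^3C_1^{-3}}{1+C_1^{-2}+C_I^3C_1^{-1}}\ge\frac{0.98}{1.006+C^2/7}.$$
Now use $N\le1/(SC)$, $x\le SC$ and $x\coth x\le1+x$. They give
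$$\Lambda\le dx+1.03+0.15(1+x)<(d+\tfrac34)p ,$$
which proves (10).

*General $d$.* Take any sequence of points on the curves $\Gamma_n$ with $K\to\infty$ and $c>x_I$. Here $x_I\sim K/3$, and $b_1\ge0$ gives $c<dK$. Passing to a subsequence, $K/c\to\kappa\in[1/d,3]$. By (2),
$$f(cx)/c\to\tau(x)=1-d\min(|x|,\kappa)\tag{14}$$
uniformly. Hence $p/c\to1/(d+1)$ and $b_1/c\to d\min(1,\kappa)-1$. The inequality $b_1<p$ forces
$$\frac1d\le\kappa\le\frac{d+2}{d(d+1)}\le\frac2{d+1}.\tag{15}$$
Consequently:

- $x_I/c\to\kappa/3<1/(d+1)$, so eventually $p>x_I>2$;
- $p\to\infty$ and $K-p\to\infty$, so $D(p)\to d$;
- $(d+1)(\ln C_I)/c\to(d+1)\kappa/3\le2/3$.

So (13) holds eventually along the subsequence, and $K_0$ exists.

*The case $d=2$, $K\ge20/3$.* The function $\ell$ in (2) is increasing and concave, and $\ell(x)\ge x-0.721$ for $x\le K-2.9$. We have $b_1\ge\beta:=2\ell(c)-c$. On $\Gamma_n$, the inequality $0\le b_1<p$ gives $b_1+2\psi(b_1)<c$. So the concave function
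$$E(c)=\beta+2\ell(\beta)-c$$
is negative there. We evaluate it at two points.

- At $c=2.9$ we have $\beta\ge1.458$ and $E\ge0.03$.
- At $c=1.5K-0.6$ we have $\ell(c)\ge K-0.13$, $\beta\ge K/2+0.34$ and $E\ge0.17$.

Thus $E>0$ between these points. Also $C_I>e^{20/9}>\cosh2.9$. So $c>x_I$ forces $c>1.5K-0.6$.

Since $C_I<1.012\,e^{K/3}$, we obtain
$$p>c/3>K/2-0.2>K/3+0.71>x_I>2,\qquad e^c>15e^K>14C_I^3 .$$
If $p\ge K-1.5$, then $c\ge p+2\ell(p)>3K-6.1>2K$, which is impossible. Hence $D(p)>D(K-1.5)$. At $x=K-1.5$ we have $zC<0.112$ and $(1-z^2)S/(C+z)>0.99$, so $D>1.75$ by (3). This proves (13). ∎

*The scaling laws.* — We can now prove the Theorem.

**Finite $n$.** By Proposition (a) and (K2), whenever a line $c=\mathrm{const}$ meets $\Gamma_n$, the kneading sequence passes from below $A_n$ to above it as $K$ increases. By (K1), the line meets $\Gamma_n$ at most once. So $\Gamma_n$ is the graph of an analytic function $K_n$ over an open set $U_n$. For $K<c/d$ the kneading sequence is $R^\infty<A_1$. Hence it exceeds $A_n$ exactly above this graph.

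**Transversality at $\Gamma_\infty$.** By (R1), choose analytic coordinates $(\xi,\eta)$ in a small box around $g$, in which the stable manifold is $\eta=0$, the unstable manifold is $\xi=0$, and $R(0,\eta)=(0,\delta\eta)$. For a suitable norm and some $\theta<1$,
$$R(\xi,\eta)=(\xi',M\eta),\qquad\|\xi'\|\le\theta\|\xi\|,\qquad M(\xi,\eta)=\delta+O(\|\xi\|)>2 .\tag{16}$$

Let $P_*=(c_*,K_*)\in\Gamma_\infty$. By (R3), for some $l$ the map $R^l\hat f$ lies on the stable manifold inside the box. Its $\eta$-coordinate $Y(c,K)$ is analytic near $P_*$.

Suppose $\dot Y=0$ in some direction at $P_*$. Then the derivative of $R^l\hat f$ is tangent to the stable manifold, so the derivatives of all later renormalizations are bounded. So are the derivatives of $\ln(t_{k+1}/t_k)=\ln|R^k\hat f(1)|$. This gives $\dot b_k/b_k=O(k)$, and the direction is not positive.

Hence $\dot Y\ne0$ in every positive direction, and in particular $\partial_KY\ne0$. Near $P_*$, the set $Y=0$ is an analytic graph over $c$, contained in $\Gamma_\infty$.

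**Proof of (ii).** This step is the classical argument of [16], with $c$ allowed to vary. By (R2), fix $j$ such that $\Sigma_j$ crosses the unstable manifold at a point $(0,\eta_*)$ well inside the box. Let $c_n\to c_*$, put $k=n-l-j$, and let $(\xi_i,\eta_i)$ be the coordinates of $R^{l+i}\hat f$.

On the line $c=c_n$, move $K$ from the zero of $Y$ to the side where $Y$ has the sign of $\eta_*$. By (16), $\eta_k$ goes from $0$ to $2\eta_*$ within a distance $O(2^{-k})$. Meanwhile the earlier iterates stay in the box and $\|\xi_k\|=O(\theta^k)$. So for large $n$ the point $(\xi_k,\eta_k)$ meets $\Sigma_j$. At that parameter $f$ has kneading sequence $A_n$, so $K=K_n(c_n)$.

In particular $K_n(c_*)\to K_*$. Thus each line $c=\mathrm{const}$ meets $\Gamma_\infty$ at most once, and $\Gamma_\infty$ is the graph of an analytic function $K_\infty$ over an open set $U_\infty$. By (K1), the kneading sequence exceeds $A_\infty$ exactly above this graph.

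At the points $(c_n,K_n(c_n))$ we have $\eta_k\to\eta_*$ and
$$\delta^kY=\eta_k\prod_{i<k}\frac{\delta}{M(\xi_i,\eta_i)} .$$
The $i$-th factor is $1+O(\theta^i)$, uniformly in $n$, and tends to its value at $P_*$. So $\delta^nY$ has a non-zero limit, independent of the sequence $c_n$. Since $\partial_KY\ne0$ and $K_n<K_\infty$, the first claim of (ii) follows.

For the second claim write
$$\alpha^{n-1}t_{n-1}=t_0\prod_{i=0}^{n-2}\alpha|R^i\hat f(1)| .$$
By (16), the $i$-th factor is $1+O(\theta^i+2^{i-n})$. For fixed $i$ it converges to its value at $P_*$. For fixed $n-i$ it converges to its value at the point of the unstable manifold with kneading sequence $A_{n-i}$. All these limits are non-zero, so the product has a non-zero limit. Finally, $X_n=(-1)^{n-1}b_{n-1}$ and $b_{n-1}\sim2t_{n-1}$.

**Proof of (i).** Let $1\le n\le\infty$. On $\Gamma_n$ we have $c\le d\psi(c)\le\min(dK,dc^2/2)$, so $K\ge c/d$ and $c\ge2/d$. Since $\Gamma_n$ is closed, $K_n\to\infty$ at both ends of every component of $U_n$.

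No positive direction is tangent to $\Gamma_n$. Taking convex combinations with $\partial_K$, the Proposition and Lemma 3 therefore give, at points of $\Gamma_n$ with $K\ge K_0$,
$$K_n'<0\ \text{ if }c\le x_I,\qquad K_n'>0\ \text{ if }c>x_I .\tag{17}$$
Consecutive crossings of $\Gamma_n$ by an isotherm cannot have the same direction, by (K1). So each isotherm with $K\ge K_0$ meets $\Gamma_n$ at most twice. Every component of $U_n$ contributes two crossings to each sufficiently high line $K=\mathrm{const}$, so $U_n$ is connected.

If $b_1>p$, the kneading sequence is at least $RLR^\infty$, which exceeds $A_\infty$. By (14), this happens at $K=c$ for all large $c$. Hence $U_n=(e_n,\infty)$. The ordering of the curves and the statement on chaos follow from (K1).

**Proof of (iii).** By (17), the critical points of $K_\infty$ lie in the compact set $\{K_\infty\le K_0\}$. Since $K_\infty$ is analytic and non-constant, there are finitely many of them. Their values give the exceptional temperatures.

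Let an isotherm $K=K_*$ meet $\Gamma_\infty$ at $c_*$, with
$$K_\infty(c)-K_*\sim a(c-c_*)^\nu,\qquad a\ne0 .$$
We have $K_n(c_*)<K_*$, and $K_n\to K_\infty$ pointwise. So on each side of $c_*$ where $K_\infty>K_*$ there are solutions $c_n\to c_*$ of $K_n(c_n)=K_*$. By (ii), every such sequence satisfies
$$a(c_n-c_*)^\nu\sim Q\delta^{-n},$$
and it also obeys the law for $X_n$. At a non-exceptional temperature $\nu=1$ at every intersection. At a minimum of $K_\infty$, $\nu$ is even and $a>0$. Together with (i), this proves (iii).

**Proof of (iv).** Enlarge $K_0$ if necessary so that $K_0>\min K_\infty$, and put $T_0=2J/K_0$. For $d=2$ no enlargement is needed. Indeed, at $K=20/3$ and $c=2.9$ the inequality $E>0$ gives $b_1>p$, so the map is chaotic.

By (i) and (17), each isotherm with $K\ge K_0$ meets each $\Gamma_n$ exactly twice, transversally. This gives the ordering of the fields, the laws (6) and the first limit in (7).

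For the second limit, let $\kappa$ be a limit point of $K/c=J/H_\infty^+$ as $T\to0$. By (15), $\kappa<1$. Let $a_i=\tau^i(0)$, which by (14) is the limit of $f^i(0)/c$.

We claim that $|a_i|\le\kappa$ for $i\ge2$. Suppose that $|a_i|>\kappa$. Since $c-K\to\infty$, the interval $I=[c-dK-1,\,c-dK+1]$ eventually contains $f^2(0)$. Since $|f'|<d$, the image $f^{i-2}(I)$ stays within a bounded distance of $f^i(0)$. There $|x|-K\to\infty$, so $f-(c-dK)\to0$ and $f'\to0$. Thus $f^{i-1}$ is a contraction of $I$ into itself. The kneading sequence is then eventually periodic, contrary to (K1).

Let $\epsilon_i$ be the sign of $f^i(0)$. The claim gives
$$\kappa=\frac{1-a_2}d,\qquad a_i=\epsilon_i\,\frac{1-a_{i+1}}d\quad(i\ge2).$$
Iterating, and using $\epsilon_1=1$,
$$\kappa=-\sum_{i\ge1}d^{-i}\prod_{k=1}^i(-\epsilon_k).$$
For $A_\infty$ the products are the Thue–Morse signs, that is, the coefficients of $\prod_{i\ge0}(1-t^{2^i})$ [15]. Hence $\kappa=1-\prod_{i\ge0}(1-d^{-2^i})$, which proves (7). ∎

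*Conclusion.* — For every $\gamma\ge3$, the TSAI recursion becomes chaotic across a single analytic curve. At fixed $H/T$ this curve is always crossed transversally, and the scaling constants are exactly $\delta$ and $\alpha$. At fixed temperature the same holds with finitely many exceptions, and at $T_F$ the constant $\delta$ is replaced by one of its even roots.

For $\gamma=3$ and $T=0.3J$, the cascade computed in [8] is thus proved to be infinite and universal. It has exactly one reverse partner, which lies in $1.41J<H<2J$ by the proof of Lemma 3.

We have not shown that $T_F$ is the only exceptional temperature. That would follow if $K_\infty$ had a single critical point.

\* \* \*
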